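\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{indentfirst}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\h}{\mathbf h}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\rad}{rad}

\title{The First Moment of Quadratic $L$-functions\\ along Binary Cubic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be an integral binary cubic form with nonzero discriminant.
Assuming the Riemann Hypothesis for real Dirichlet characters only, we
prove an asymptotic formula for the first moment of $L(1/2,\chi_D)$ over
the squarefree values $D=f(a,b)$ with $a,b\ll T$.
The main term has order $T^2\log T$ and the error is
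$O(T^{2-1/44+\varepsilon})$.
Poisson summation turns the quadratic characters into coefficients of
$1/L(s,E)$ for a family of elliptic curves $E$, about whose zeros we
assume nothing.
We control these coefficients by modularity and by a mean square estimate
in which each curve is counted many times through its twists by squares.
\end{abstract}

\section{Introduction}

This paper evaluates the mean central value of quadratic Dirichlet
$L$-functions in a thin family defined by a polynomial of degree three.

Jutila found the first moment of $L(1/2,\chi_D)$ over all fundamental
discriminants \cite{jutila}, and Soundararajan treated higher moments by
Poisson summation and a squarefree sieve \cite{sound}.
For the quadratic polynomial $D=n^2-4$, spectral theory gives a weighted
first moment \cite{bf}. See \cite{munshi} for a nonlinear family of twists
of an elliptic curve.
We know of no such asymptotic formula for a binary cubic form.
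Here there are about $T^2$ characters, of conductor about $T^3$, and
Poisson summation with the Weil bound leaves an error of size $T^{9/4}$.
We make the following hypothesis.

\medskip
\noindent\textbf{(H)} \emph{If $\chi$ is a nonprincipal real Dirichlet
character, then $L(s,\chi)\ne0$ in $\Re s>1/2$.}
\medskip

For squarefree $D$, let $\chi_D$ be the primitive character attached to
$\mathbb Q(\sqrt D)$.

\begin{theorem}\label{thm:main}
Assume \textup{(H)}. Let $f$ be an integral binary cubic form with nonzero
discriminant, and let $V$ be a smooth function with compact support in
$\{\y\in\mathbb R^2:f(\y)\ne0\}$. For $T\ge2$ and every $\varepsilon>0$,
\[
\sum_{\substack{\x\in\mathbb Z^2\\ f(\x)\ \mathrm{squarefree}}}
L(\tfrac12,\chi_{f(\x)})\,V\left(\frac{\x}{T}\right)
=T^2(C_1\log T+C_0)+O_{f,V,\varepsilon}\bigl(T^{2-1/44+\varepsilon}\bigr),
\]
where $C_0,C_1$ are given by \eqref{eq:constants}.
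If $V\ge0$ is nonzero and no square of a prime divides all values of $f$,
then $C_1>0$.
\end{theorem}

Under (H) each central value is $O(T^\varepsilon)$, so when $C_1\ne0$ at
least $T^{2-o(1)}$ terms of the sum are nonzero.
The theorem applies, for example, to $a^3+2b^3$ and to $ab(a+b)$.

The theorem is conditional, and we have not been able to remove (H).
The zero-free half-plane $\Re s>7/8$ of \cite{qrh} is too weak for our
argument.
According to \cite[Section~1]{sono}, Alp\"oge has announced a proof of the
Riemann Hypothesis for Dirichlet $L$-functions, which would make
Theorem~\ref{thm:main} unconditional.
For a general elliptic curve, no zero-free half-plane to the left of $1$
is known \cite{sono}. The main work of this paper is to avoid any such
assumption.

The proof rests on three ingredients:

1. The Fourier transform of $\x\mapsto\leg{f(\x)}{p}$ is, up to
normalization, minus the trace of Frobenius of an elliptic curve.
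For split $f$, Young used this identity in the opposite direction to study
low-lying zeros \cite{young}.
Because of the minus sign, the sum over the modulus is governed by
$1/L(s,E)$.
Reciprocal Hasse--Weil $L$-functions arise in the same way in the work of
Hooley \cite{hooley} and Heath-Brown \cite{hb-cubic}, who assume the
Riemann Hypothesis for them.

2. Multiplying the Fourier frequency by a square does not change the
curve.
We enlarge the family by positivity, as in \cite{hb-sieve}, and divide by
the resulting multiplicity.
This use of perfect powers is taken from the proofs of the quasi-Riemann
Hypothesis, where it occurs with sixth powers \cite{qrh,qrh-alt} and with
fourth powers \cite{ji}.
Without it our error term would be $T^{2+\varepsilon}$.

3. Modularity \cite{bcdt} supplies the convexity bound for $L(s,E)$, which
handles the terms of a M\"obius identity that have one long smooth
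variable.

\section{Notation and main propositions}

\subsection{Arithmetic notation}

Implied constants may depend on $f$, $V$ and $\varepsilon$, and the value
of $\varepsilon$ may change from line to line.
We assume (H) throughout and take $T$ large.
Write $e(x)=\exp(2\pi ix)$ and $[\h,\x]=h_1x_2-h_2x_1$, and let $|\x|$ be
the Euclidean norm.
The number of primes dividing $k$ is $\omega(k)$, and their product is
$\rad(k)$. We call $k$ squarefull if $\rad(k)^2\mid k$.

Let $\Delta$ be the discriminant of $f$ and put $q_0=(12\Delta)^2$.
A positive integer is \emph{good} if it is squarefree and coprime to $q_0$.
Let $\nu(m)$ be the proportion of $\x\bmod m$ with $m\mid f(\x)$.
If $p\nmid q_0$, then $f$ has at most three roots in
$\mathbb P^1(\mathbb F_p)$, all simple, so Hensel's lemma gives
\begin{equation}\label{eq:nu}
\nu(p)\le3/p,\qquad \nu(p^2)\le4/p^2 .
\end{equation}

For a nonzero integer $D$, put $\kappa(D)=1$ if $D\equiv1\pmod4$ and
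$\kappa(D)=4$ otherwise, and let $\chi_D$ be the Kronecker symbol
$\leg{\kappa(D)D}{\cdot}$.
This extends the earlier notation, and $\chi_D$ is principal only when $D$
is a square.

Let $\chi$ be a nonprincipal real character modulo $r$.
Hypothesis (H) gives $L(s,\chi)^{\pm1}\ll(r(1+|\Im s|))^\varepsilon$ in
$\Re s\ge1/2+\varepsilon$ \cite[Theorem~5.19]{ik}.
Apply Perron's formula to $L(s,\chi)$, $1/L(s,\chi)$ and
$L(s,\chi)/L(2s,\chi^2)$. With the convention $\mu(n)^0=1$, this yields
\begin{equation}\label{eq:grh}
\sum_{n\le y}\frac{\mu(n)^j\chi(n)}{n^{1/2+it}}
\ll\bigl(yr(1+|t|)\bigr)^\varepsilon
\qquad(j=0,1,2;\ y\ge1;\ t\in\mathbb R).
\end{equation}
We use (H) only through \eqref{eq:grh}.

For good $n$ and $\h\in\mathbb Z^2$, define
\[
a_n(\h)=\frac1{\sqrt n}\sum_{\mathbf t\in\mathbb P^1(\mathbb Z/n\mathbb Z)}
\leg{f(\mathbf t)[\h,\mathbf t]}{n},
\]
and put $a_n(\h)=0$ for all other $n$.
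The summand is well defined because $f(\mathbf t)[\h,\mathbf t]$ has even
degree.
The function $n\mapsto a_n(\h)$ is multiplicative, and for good $n$ we have
\begin{equation}\label{eq:scaling}
a_n(k\h)=\leg kn a_n(\h)\qquad(k\in\mathbb Z).
\end{equation}
Put $\iota_n=1$ for $n\equiv1\pmod4$ and $\iota_n=i$ for $n\equiv3\pmod4$.

\subsection{Decomposition of the first moment}\label{sec:decomposition}

Let $I$ be the sum in Theorem~\ref{thm:main}.
By linearity we may suppose that $f$ has constant sign
$(-1)^{\mathfrak a}$ on the support of $V$, where $\mathfrak a\in\{0,1\}$.
Set
\[
G(s)=\pi^{-s/2}\,
\frac{\Gamma(\frac14+\frac{\mathfrak a+s}2)}{\Gamma(\frac14+\frac{\mathfrak a}2)},
\qquad
W(y)=\frac1{2\pi i}\int_{(1)}G(s)y^{-s}\,\frac{\mathrm ds}s .
\]
Then $y^jW^{(j)}(y)\ll_{j,B}(1+y)^{-B}$ for all $j,B\ge0$.
For $D$ of sign $(-1)^{\mathfrak a}$, put
\[
\mathcal A(D)=2\sum_{c\ge1}\frac{\chi_D(c)}{\sqrt c}\,
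W\left(\frac{c}{\sqrt{\kappa(D)|D|}}\right).
\]
The approximate functional equation \cite[Theorem~5.3]{ik} says that
$\mathcal A(D)=L(1/2,\chi_D)$ for squarefree $D\ne1$.

Let $J(\x)=1$ if $p^2\nmid f(\x)$ for every $p\mid q_0$, and $J(\x)=0$
otherwise.
The indicator of squarefree $f(\x)$ is $J(\x)\sum_{\ell^2\mid f(\x)}\mu(\ell)$,
where $\ell$ always runs over good integers.
Fix $1\le Z\le T$. The terms with $\ell>Z$ form the sum
\[
I_{\mathrm{tail}}=\sum_{\x}J(\x)\mathcal A(f(\x))V\left(\frac\x T\right)
\sum_{\substack{\ell^2\mid f(\x)\\ \ell>Z}}\mu(\ell).
\]

In the other terms, factor $c=c_0kn$, where all primes of $c_0$ divide
$q_0$, $k$ is squarefull and coprime to $q_0$, and $n$ is good and coprime
to $k$.
Only $(kn,\ell)=1$ contributes.
For $\kappa\in\{1,4\}$, put
\[
q=q_0\ell^2\rad(k),\qquad
\psi(\x)=J(\x)\,\mathbf 1_{\ell^2\mid f(\x)}\,
\mathbf 1_{\kappa(f(\x))=\kappa}\,\chi_{f(\x)}(c_0k),
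\]
with $\psi(\x)=0$ whenever $J(\x)=0$. The function $\psi$ has period $q$.
Define
\begin{align*}
\mathcal F_n(\h)&=\frac1{(qn)^2}\sum_{\x\bmod qn}\psi(\x)\leg{f(\x)}n
e\left(\frac{[\h,\x]}{qn}\right),\\
\Omega(u,\mathbf v)&=\int_{\mathbb R^2}V(\y)
W\left(\frac u{\sqrt{\kappa|f(\y)|}}\right)e(-[\mathbf v,\y])\,\mathrm d\y .
\end{align*}
Integration by parts gives, for all $j_1,j_2,B\ge0$,
\begin{equation}\label{eq:omega}
(u\partial_u)^{j_1}(\mathbf v\cdot\nabla_{\mathbf v})^{j_2}\Omega(u,\mathbf v)
\ll_{j_1,j_2,B}(1+u)^{-B}(1+|\mathbf v|)^{-B}.
\end{equation}
Poisson summation modulo $qn$ shows that
\begin{equation}\label{eq:poisson}
I-I_{\mathrm{tail}}
=2T^2\sum_{\kappa}\sum_{\ell\le Z}\mu(\ell)
\sum_{\substack{c_0,k\\(k,\ell)=1}}\
\sum_{\substack{n\ \mathrm{good}\\(n,q)=1}}\ \sum_{\h\in\mathbb Z^2}
\frac{\mathcal F_n(\h)}{\sqrt{c_0kn}}\,
\Omega\left(\frac{c_0kn}{T^{3/2}},\frac{T\h}{qn}\right).
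\end{equation}
Let $I_0$ be the part of \eqref{eq:poisson} with $\h=0$, and let
$I_{\mathrm{nz}}$ be the rest.

\subsection{The Euler product in the main term}

For a prime $p$, put $\kappa_p(\x)=\kappa(f(\x))$ if $p=2$ and
$\kappa_p(\x)=1$ otherwise. Define
\[
\sigma_p(s)=\frac1{p^6}\sum_{\substack{\x\bmod p^3\\ p^2\nmid f(\x)}}
\frac{\kappa_p(\x)^{s/2}}{1-\chi_{f(\x)}(p)p^{-1/2-s}},
\qquad
\mathcal Q(s)=\prod_p(1-p^{-1-2s})\sigma_p(s).
\]
For odd $p$, multiplying $\x$ by a quadratic nonresidue changes the sign of
$\chi_{f(\x)}(p)$. Hence
\begin{equation}\label{eq:sigma}
\sigma_p(s)=1-\nu(p^2)+\frac{1-\nu(p)}{p^{1+2s}-1}\qquad(p\ne2).
\end{equation}
The corresponding factor of $\mathcal Q$ is
$1-\nu(p^2)-(\nu(p)-\nu(p^2))p^{-1-2s}$.
By \eqref{eq:nu}, the product converges absolutely in $\Re s>-1/2$.
Put $\widetilde V(s)=\int V(\y)|f(\y)|^{s/2}\,\mathrm d\y$, and define
$C_0,C_1$ by
\begin{equation}\label{eq:constants}
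C_1\log T+C_0=\operatorname*{Res}_{s=0}\,
\frac2s\,G(s)\widetilde V(s)\zeta(1+2s)\mathcal Q(s)T^{3s/2}.
\end{equation}
If $f$ takes both signs on the support of $V$, the constants for the two
parts are added.
In all cases $C_1=\frac32\mathcal Q(0)\int V$.

\subsection{Three propositions}

Let $\xi$ be a real character modulo $r$, possibly principal.
For $j\in\{1,2\}$ and real $t$, put
\[
P_N(\h)=\max_{y\le N}\left|\sum_{n\le y}
\frac{\mu(n)^j\xi(n)a_n(\h)}{n^{1/2+it}}\right|.
\]

\begin{proposition}[Mean square estimate]\label{prop:mean}
For $A,N\ge1$,
\[
\sum_{0<|\h|\le A}P_N(\h)^2
\ll\bigl(ANr(1+|t|)\bigr)^\varepsilon\bigl(A^2+A^{1/2}N^{3/2}\bigr).
\]
\end{proposition}

\begin{proposition}[Estimate of the nonzero frequencies]\label{prop:nonzero}
We have $I_{\mathrm{nz}}\ll T^{15/8+\varepsilon}Z^{9/2}$.
\end{proposition}

\begin{proposition}[Evaluation of the main term]\label{prop:main}
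We have
\[
I_0+I_{\mathrm{tail}}=T^2(C_1\log T+C_0)
+O\bigl(T^{2+\varepsilon}Z^{-1}+T^{7/4+\varepsilon}\bigr).
\]
\end{proposition}

\subsection{Outline of the proof}

In the critical range of \eqref{eq:poisson} we have
$|\h|\asymp A=T^{1/2}$ and $n\asymp A^3$.
We must show that the sums $\sum_na_n(\h)n^{-1/2}$, added in absolute value
over $\h$, total less than $A^3$ by a power.
The Hasse bound gives $A^{7/2}$.

The numbers $a_n(\h)$ are essentially the coefficients of
$1/L(s,E_{\h})$.
A M\"obius identity splits the sum into products of Dirichlet polynomials.
The hardest product has two factors of length $N=A^{3/2}$.
Poisson summation in $\h$ leads back to quadratic characters, and
\eqref{eq:grh} bounds the mean square of each factor by $A^2+N^2$.
This is $A^3$, so it just fails.
However, the bound $N^2$ holds in the larger disk $|\h|\le N$, where every
original curve occurs about $(N/A)^{1/2}$ times.
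Dividing by this multiplicity gives $A^{11/4}$.

The zero frequency survives only when the part of $c$ coprime to $q_0$ is a
square.
It produces $\zeta(1+2s)\mathcal Q(s)$ and hence the main term.

\section{Proof of the mean square estimate}

\subsection{The Fourier coefficients and the elliptic curves}

\begin{lemma}[Finite Fourier transform]\label{lem:fourier}
For good $n$,
\begin{align}
\sum_{\x\bmod n}\leg{f(\x)}n e\left(\frac{[\h,\x]}n\right)
&=\iota_n\,n\,a_n(\h),\label{eq:forward}\\
\sum_{\h\bmod n}a_n(\h)\,e\left(-\frac{[\h,\x]}n\right)
&=\overline{\iota_n}\,n\leg{f(\x)}n.\label{eq:backward}
\end{align}
Moreover $\sum_{\h\bmod n}a_n(\h)^2\le n^2$.
\end{lemma}

\begin{proof}
The terms of \eqref{eq:forward} with $(x_1,x_2,n)>1$ vanish.
Write each remaining $\x$ as $u\mathbf t$, with $u$ a unit and $\mathbf t$
in a set of representatives for $\mathbb P^1(\mathbb Z/n\mathbb Z)$.
Since $f$ has odd degree and $\leg{\cdot}n$ is primitive, the sum over $u$
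is the Gauss sum
\[
\sum_{u\bmod n}\leg un e\left(\frac{u[\h,\mathbf t]}n\right)
=\iota_n\sqrt n\leg{[\h,\mathbf t]}n .
\]
This proves \eqref{eq:forward}.
Fourier inversion and Parseval's identity give the other two claims.
\end{proof}

For an elliptic curve $E/\mathbb Q$, write
$L(s,E)=\sum\lambda_E(n)n^{-s}$, normalized to have center $1/2$.

\begin{lemma}[The dual curves]\label{lem:curve}
Let $\h\ne0$. For every prime $p$ we have $|a_p(\h)|\le2$, and
$|a_p(\h)|\le p^{-1/2}$ if $p\mid f(\h)$.
If $f(\h)\ne0$, there is an elliptic curve $E_{\h}/\mathbb Q$ of conductor
$O(|\h|^3)$ with $a_p(\h)=-\lambda_{E_{\h}}(p)$ for all $p\nmid q_0f(\h)$.
\end{lemma}

\begin{proof}
If $p\mid q_0$ or $p\mid\h$, then $a_p(\h)=0$.
Otherwise suppose that $p\mid f(\h)$.
Then $f(\mathbf t)\equiv[\h,\mathbf t]Q(\mathbf t)\pmod p$ for a
nondegenerate quadratic form $Q$.
The conic $y^2=Q(\mathbf t)$ has $p+1$ points, so
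$\leg{Q(\mathbf t)}p$ sums to zero over $\mathbb P^1(\mathbb F_p)$.
The sum $\sqrt p\,a_p(\h)$ omits only the term $\mathbf t=\h$, and
therefore has modulus at most $1$.

Now let $f(\h)\ne0$, and write $\h=d\h_0$ with $\h_0$ primitive.
Choose $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with first column $\h_0$, and let
$g=f\circ\gamma$ have coefficients $g_0,g_1,g_2,g_3$. Thus $g_0=f(\h_0)$.
For $p\nmid q_0$ the substitution $\mathbf t=\gamma(u,v)$ gives
$\sqrt p\,a_p(\h)=\sum_{u\bmod p}\leg{dg(u,1)}p$.
Let $E_{\h}$ be the quadratic twist by $d$ of the curve
\[
y^2=U^3+g_1U^2+g_0g_2U+g_0^2g_3 .
\]
The right-hand side is $g_0^2g(U/g_0,1)$ and has discriminant $g_0^2\Delta$.
This proves the formula for $a_p(\h)$, and Hasse's theorem gives
$|a_p(\h)|\le2$.

If $p\mid g_0$ and $p\nmid q_0$, then $p\nmid g_1$, because
$p\nmid\Delta$. The displayed curve then has a node modulo $p$.
Hence, for $p\nmid q_0$, the conductor exponent of $E_{\h}$ is at most $2$
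if $p\mid d$, at most $1$ if $p\nmid d$, and $0$ if $p\nmid dg_0$.
At $p\mid q_0$ it is at most $8$.
The conductor is therefore $O(d^2|g_0|)=O(|\h|^3)$.
\end{proof}

\subsection{Values in one square class}

\begin{lemma}\label{lem:squares}
Uniformly for $B\ge1$ and nonzero integers $D$,
\[
\#\{\x\in\mathbb Z^2:|\x|\le B,\ f(\x)\in D\,\mathbb Q^{\times2}\}
\ll B^{1+\varepsilon}.
\]
\end{lemma}

\begin{proof}
It is enough to count primitive $\x$, since we can then write $\x=u\x_0$
and sum the bound $(B/u)^{1+\varepsilon}$ over $u$.
We may take $D$ squarefree. Then $D\mid f(\x)$, so we may suppose
$|D|\ll B^3$.
After a fixed unimodular substitution, $f_0=f(1,0)\ne0$.

The polynomial $g(X)=f_0^2f(X/f_0,1)$ is monic and integral, with
discriminant $f_0^2\Delta$.
The algebra $K=\mathbb Q[X]/(g)$ is a product of number fields.
Let $\mathcal O$ be its maximal order and $\theta$ the class of $X$.
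The element $\alpha=f_0x_1-\theta x_2$ determines $\x$ and has norm
$f_0^2f(\x)\ne0$.

Let $p\nmid f_0\Delta$, and let $\mathfrak p$ be a prime of $\mathcal O$
dividing both $p$ and $\alpha$.
Since $\x$ is primitive, $p\nmid x_2$ and
$\theta\equiv f_0x_1/x_2\pmod{\mathfrak p}$.
The order $\mathbb Z[\theta]$ is maximal at $p$, so $\mathfrak p$ is unique
and has norm $p$.
Thus $v_{\mathfrak p}(\alpha)=v_p(f(\x))$, which is even if $p\nmid D$.
It follows that $(\alpha)=\mathfrak d\mathfrak g^2$ with $\mathfrak g$
integral and $\mathfrak d\mid f_0\Delta D$.
There are $O(B^\varepsilon)$ possible $\mathfrak d$.

Choose $\mathfrak c$ from a fixed finite set of integral ideals so that
$\mathfrak{gc}=(\eta)$ is principal.
Then $\alpha=\delta\eta^2$, where $\delta$ generates
$\mathfrak d\mathfrak c^{-2}$.
This ideal has $O(1)$ generators modulo squares of units, and its norm in
each factor of $K$ is $\gg1$.
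By the unit theorem, each of these classes has a representative all of
whose conjugates are $\gg1$ in modulus.
Multiplying $\eta$ by a unit, we may take $\delta$ to be that
representative.
Then all conjugates of $\eta$ are $O(B^{1/2})$, and so are its three
coordinates in an integral basis.

The coefficient of $\theta^2$ in $\delta\eta^2$ vanishes.
This coefficient is a nonzero quadratic form in $\eta$, because $\delta$ is
invertible and the squares span $K$.
A nonzero quadratic form in three variables has $O(B)$ integer zeros in a
box of side $O(B^{1/2})$.
Summing over the $O(B^\varepsilon)$ values of $\delta$ proves the lemma.
\end{proof}

\subsection{Poisson summation and square multiples}

\begin{lemma}[First mean square bound]\label{lem:first}
Put $R=2ANr(1+|t|)$. Then
$\sum_{|\h|\le A}P_N(\h)^2\ll R^\varepsilon(A^2+N^2)$.
\end{lemma}

\begin{proof}
We may suppose $q_0\mid r$.
Put $c(n)=\mu(n)^j\xi(n)n^{-it}$ and
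$S(\h)=\sum_{n\le N}c(n)a_n(\h)n^{-1/2}$.
We first bound
\[
\Sigma=\sum_{\h\in\mathbb Z^2}\exp(-\pi|\h|^2/A^2)\,|S(\h)|^2 .
\]
Expand the square and write the two indices as $dm_1,dm_2$, with
$d,m_1,m_2$ good and pairwise coprime. Put $m=m_1m_2$.
The product of the two coefficients is $a_d(\h)^2a_m(\h)$.
Writing $\h=m\h_1+d\h_2$ and using \eqref{eq:scaling} and
\eqref{eq:backward}, we find
\[
\sum_{\h\bmod dm}a_d(\h)^2a_m(\h)\,e\left(-\frac{[\h,\x]}{dm}\right)
=d^2\,\Theta_d(\x)\,\overline{\iota_m}\,m\leg{df(\x)}m .
\]
Here $\Theta_d(\x)=d^{-2}\sum_{\h\bmod d}a_d(\h)^2e(-[\h,\x]/d)$ is
independent of $m$, and $|\Theta_d|\le1$ by Lemma~\ref{lem:fourier}.
Poisson summation modulo $dm$ therefore gives
\begin{equation}\label{eq:second-poisson}
\Sigma\le A^2\sum_{d\le N}\frac1d\sum_{\x\in\mathbb Z^2}|\mathcal R_d(\x)|,
\end{equation}
where, with $Y=A|\x|/d$,
\[
\mathcal R_d(\x)=\sum_{\substack{m_1,m_2\le N/d\\(m_1,m_2)=1}}
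\frac{c(m_1)\overline{c(m_2)}\,\overline{\iota_m}}{m^{3/2}}
\leg{df(\x)}m\exp\left(-\frac{\pi Y^2}{m^2}\right).
\]
The Jacobi symbol enforces the condition $(d,m)=1$.

If $f(\x)=0$, only $m=1$ contributes.
Thus $\mathcal R_d(0)=1$, and $\mathcal R_d(\x)\ll Y^{-1}$ at the other
zeros of $f$.
Since $Y/m\ge dA|\x|/N^2$, the terms with
$|\x|>B_d=R^\varepsilon N^2/(dA)$ contribute $O(1)$ to
\eqref{eq:second-poisson}.

Let $|\x|\le B_d$ and $f(\x)\ne0$. For $\sigma>0$ insert
\[
\exp\left(-\frac{\pi Y^2}{m^2}\right)
=\frac1{4\pi i}\int_{(\sigma)}\pi^{-s/2}\,\Gamma(s/2)
\left(\frac mY\right)^s\mathrm ds,
\qquad
\overline{\iota_m}=\frac{1-i}2+\frac{1+i}2\leg{-1}m .
\]
Call $\x$ exceptional if one of the two real characters
$m\mapsto\xi(m)\leg{\pm df(\x)}m$ is principal.
Their moduli are $O(R^{O(1)})$.

If $\x$ is not exceptional, take $\sigma=1$ and remove the condition
$(m_1,m_2)=1$ by M\"obius inversion.
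A common divisor $v\le N$ contributes a factor of modulus at most $1/v$,
times a product of two sums of the form \eqref{eq:grh}, with the character
restricted to integers coprime to $v$.
Hence $\mathcal R_d(\x)\ll R^\varepsilon Y^{-1}$.

If $\x$ is exceptional, take $\sigma=1/2$ and estimate trivially. This gives
$\mathcal R_d(\x)\ll R^\varepsilon Y^{-1/2}$.
For each $d$, the exceptional values $f(\x)$ lie in at most two square
classes.
By Lemma~\ref{lem:squares}, the sum of $|\x|^{-1/2}$ over them is
$O(R^\varepsilon B_d^{1/2})$.
Also $\sum_{0<|\x|\le B_d}|\x|^{-1}\ll B_d$. Therefore
\[
\sum_{0<|\x|\le B_d}|\mathcal R_d(\x)|
\ll R^\varepsilon\left(\frac{dB_d}A+\sqrt{\frac{dB_d}A}\right)
\ll R^\varepsilon\left(\frac{N^2}{A^2}+\frac NA\right),
\]
and \eqref{eq:second-poisson} gives $\Sigma\ll R^\varepsilon(A^2+N^2)$.

It remains to insert the maximum over $y$.
For an integer $1\le y\le N$, let $\varphi_y$ be the continuous function
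that equals $1$ on $[0,\log y]$, vanishes outside $[-1,\log(y+1)]$, and is
linear on the two remaining intervals.
Then $\mathbf 1_{n\le y}=\varphi_y(\log n)$.
Uniformly in $y$, the Fourier transform of $\varphi_y$ at $\tau$ is
$O(\min(\log2N,|\tau|^{-1},N\tau^{-2}))$.
Thus $P_N(\h)$ is bounded by the integral of this majorant against
$|S(\h)|$, with $t+\tau$ in place of $t$.
Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
For $N\le A$ this is Lemma~\ref{lem:first}. Suppose $N>A$.
By \eqref{eq:scaling},
\[
a_n(k^2\h)=\mathbf 1_{(n,k)=1}\,a_n(\h).
\]
Separating the multiples of a prime $p$ in the sum that defines $P_N$
gives
\[
P_N(\h)\le\bigl(1+|a_p(\h)|p^{-1/2}\bigr)P_N(p^2\h)\le2P_N(p^2\h),
\]
since $a_p=0$ for $p<5$.
The value $P_N(k^2\h)$ depends on $k$ only through $\rad(k)$, so
$P_N(\h)\le2^{\omega(k)}P_N(k^2\h)$ for all $k\ge1$.

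Square this inequality and sum over $0<|\h|\le A$ and
$k\le(N/A)^{1/2}$.
Each $k^2\h$ has norm at most $N$, and each nonzero vector of norm at most
$N$ has $O(N^\varepsilon)$ such representations.
Lemma~\ref{lem:first}, with $N$ in place of $A$, gives
\[
\left(\frac NA\right)^{1/2}\sum_{0<|\h|\le A}P_N(\h)^2
\ll N^\varepsilon\sum_{|\h|\le N}P_N(\h)^2\ll R^\varepsilon N^2 .
\qedhere
\]
\end{proof}

\section{Proof of the estimate for the nonzero frequencies}

\subsection{Reciprocal $L$-functions on average}

\begin{lemma}\label{lem:reciprocal}
Let $A,X\ge1$, and let $\xi$ be a real character modulo $r$ with conductor
$r_0$.
For each $\h$, let $w_{\h}$ be smooth and supported on $[1/2,2]$, with
derivatives of orders $0,\ldots,4$ bounded by $1$. Then
\begin{equation}\label{eq:reciprocal}
\sum_{0<|\h|\le A}\left|\sum_n\frac{\xi(n)a_n(\h)}{\sqrt n}\,
w_{\h}\left(\frac nX\right)\right|
\ll(AXr)^\varepsilon\bigl(A^{1/2}X^{3/4}+r_0^{1/2}A^{11/4}\bigr).
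\end{equation}
\end{lemma}

\begin{proof}
Let $b_n=b_n(\h)$ be completely multiplicative, with $b_p=-\xi(p)a_p(\h)$.
Then $\xi(n)a_n(\h)=\mu(n)b_n$.
We have $|b_n|\le\beta(n)$, where $\beta$ is completely multiplicative,
$\beta(2)=\beta(3)=0$, and $\beta(p)=2$ for $p\ge5$.
Since $2<\sqrt5$, the Euler products show that
\begin{equation}\label{eq:beta}
\sum_n\frac{\beta(n)}{n^{1+\varepsilon}}\ll1,\qquad
\sum_{k\ \mathrm{squarefull}}\frac{\beta(k)}{k^{1/2+\varepsilon}}\ll1 .
\end{equation}

Put $U=(2X)^{1/2}$ and $\mu_U(n)=\mu(n)\mathbf 1_{n\le U}$.
The convolution $(\mu-\mu_U)*(\mu-\mu_U)*1$ vanishes on $n\le U^2$. This
gives the identity of Vaughan type
\begin{equation}\label{eq:vaughan}
\mu(n)=2\mu_U(n)-(\mu_U*\mu_U*1)(n)\qquad(n\le2X).
\end{equation}
For $M=1,2,4,\ldots$ with $M\le U$, and for $1\le N\le2X$, put
\[
D_M(s)=\sum_{M\le m<2M}\frac{\mu_U(m)b_m}{m^{1/2+s}},\qquad
F_N(s)=\sum_{n\le N}\frac{b_n}{n^{1/2+s}} .
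\]
In the rest of the proof, $\lesssim$ suppresses a factor
$(AXr(1+|s|))^\varepsilon$, and $\|\cdot\|$ is the $\ell^2$ norm over
$0<|\h|\le A$.

Let $0\le\Re s\le1$.
By \eqref{eq:beta}, $|D_M(s)|\lesssim M^{1/2}$ and
$|F_N(s)|\lesssim N^{1/2}$ for every $\h$.
We also have
\begin{equation}\label{eq:norms}
\|D_M(s)\|\lesssim A+A^{1/4}M^{3/4},\qquad
\|F_N(s)\|\lesssim A+A^{1/4}N^{3/4}.
\end{equation}
The first bound follows from Proposition~\ref{prop:mean} with $j=2$ and
partial summation.
For the second, write $n=kn'$ with $k$ squarefull and $n'$ squarefree and
coprime to $k$. Then $b_{n'}=\mu(n')\xi(n')a_{n'}(\h)$.
Apply the proposition with $j=1$ and modulus $rk$, and sum over $k$ by
\eqref{eq:beta}.

Insert \eqref{eq:vaughan}, split $\mu_U$ dyadically, and apply Mellin
inversion.
The Mellin transform satisfies $\widetilde w_{\h}(s)\ll(1+|s|)^{-4}$ in
$0\le\Re s\le1$, uniformly in $\h$.
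By Cauchy's inequality, the term $2\mu_U$ contributes
$\lesssim A^2+A^{5/4}X^{3/8}$.
The other term gives $O(\log^22X)$ integrals
\begin{equation}\label{eq:triple}
\frac1{2\pi i}\int_{(0)}\widetilde w_{\h}(s)X^s
D_{M_1}(s)D_{M_2}(s)F_N(s)\,\mathrm ds,
\qquad M_1\ge M_2,\quad N=\frac{2X}{M_1M_2}.
\end{equation}

Suppose first that $M_1\le A$.
By the support of $w_{\h}$, we may move to $\Re s=1$ and replace $F_N$ by
\[
F(s)=\prod_p(1-b_pp^{-1/2-s})^{-1}.
\]
If $f(\h)=0$, Lemma~\ref{lem:curve} shows that this product converges
absolutely and is $O(1)$ in $\Re s\ge\varepsilon$.
Otherwise let $E$ be the twist of $E_{\h}$ by the primitive character that
induces $\xi$. Its conductor is $O(r_0^2A^3)$.
In $\Re s\ge\varepsilon$, the Euler factor of $F(s)/L(1/2+s,E)$ is
\[
1+\frac{p^{-1-2s}}{1-b_pp^{-1/2-s}}\qquad(p\nmid q_0rf(\h)),
\]
and it is holomorphic and $O(1)$ at each remaining prime.
The quotient is thus holomorphic and $O((Ar)^\varepsilon)$ there.
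By \cite{bcdt}, $L(s,E)$ is the $L$-function of a newform of weight $2$
whose level is the conductor of $E$.
It is entire, and the convexity bound \cite[Section~5.2]{ik} gives
\[
|F(s)|\lesssim(r_0^2A^3)^{1/4}(1+|s|)^{1/2}\qquad(\Re s\ge\varepsilon).
\]
Move the contour to $\Re s=\varepsilon$ and apply Cauchy's inequality to
$D_{M_1}D_{M_2}$.
By \eqref{eq:norms}, the absolute values of \eqref{eq:triple} sum to
$\lesssim r_0^{1/2}A^{11/4}$.

Suppose next that $M_1>A$.
Put $y=\max(M_2,N)$ and $z=\min(M_2,N)\ge1$, so that $M_1yz=2X$.
Bound the factor of length $z$ pointwise, and the other two by Cauchy's
inequality and \eqref{eq:norms}.
Since $z\le(2X/M_1)^{1/2}$ and $M_1\le U$, the total is
\[
\lesssim z^{1/2}A^{1/4}M_1^{3/4}\bigl(A+A^{1/4}y^{3/4}\bigr)
\ll A^{5/4}X^{1/2}+A^{1/2}X^{3/4}.
\]
Finally, $A^{5/4}X^{1/2}=(A^{1/2}X^{3/4})^{2/3}(A^{11/4})^{1/3}$, so every
contribution is within the bound \eqref{eq:reciprocal}.
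\end{proof}

\subsection{Summation over the moduli}

\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
Fix $\kappa,\ell,c_0,k$.
In the definition of $\mathcal F_n$, write $\x=n\x_1+q\x_2$.
Then \eqref{eq:forward} gives
\begin{equation}\label{eq:split}
\mathcal F_n(\h)=\frac{a_n(\h)}n\,\gamma(n,\h),\qquad
\gamma(n,\h)=\frac{\iota_n}{q^2}\leg qn
\sum_{\x\bmod q}\psi(n\x)\,e\left(\frac{[\h,\x]}q\right).
\end{equation}
By \eqref{eq:nu}, $|\gamma(n,\h)|\le\nu(\ell^2)\ll\ell^{-2+\varepsilon}$.

Let $c'$ be the odd part of $c_0k$.
For $(n,q)=1$, replacing $\x$ by $n\x$ multiplies $f(\x)$ by $n^3$.
This preserves $J(\x)$ and the condition $\ell^2\mid f(\x)$, and it
multiplies $\chi_{f(\x)}(c')$ by $\leg n{c'}$.
The quantities $\kappa(D)$ and $\chi_D(2)$ depend only on $D\bmod8$.
Hence, for fixed $\h$, $\gamma(n,\h)$ is $\leg qn\leg n{c'}$ times a
function of $n\bmod8$.
All characters modulo $8$ are real.
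So $\gamma(n,\h)$ is a combination of four real characters $\xi$ modulo
$q$, which do not depend on $\h$, with coefficients
$O(\ell^{-2+\varepsilon})$.
Their conductors divide $q_0\rad(k)$, so $r_0\ll k^{1/2}$.

Take a smooth partition of unity $\sum_X\phi(n/X)=1$ for $n\ge1$, with
$X=1,2,4,\ldots$ and $\phi$ supported on $[1/2,2]$.
By \eqref{eq:omega}, at a total cost of $O(1)$ we may restrict to
\[
c_0kX\le T^{3/2+\varepsilon},\qquad
0<|\h|\le A=qXT^{\varepsilon-1}.
\]
Nothing remains if $A<1$. Otherwise use the weights
\[
w_{\h}(u)=\frac{\phi(u)}u\,
\Omega\left(\frac{c_0kXu}{T^{3/2}},\frac{T\h}{qXu}\right),
\]
whose derivatives are uniformly bounded by \eqref{eq:omega}.
By Lemma~\ref{lem:reciprocal}, the terms of $I_{\mathrm{nz}}$ with given
$\kappa,\ell,c_0,k,X$ contribute
\begin{align*}
&\ll\frac{T^{2+\varepsilon}}{\ell^2X\sqrt{c_0k}}
\bigl(A^{1/2}X^{3/4}+k^{1/4}A^{11/4}\bigr)\\
&\ll\frac{T^\varepsilon}{\ell^2\sqrt{c_0k}}
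\bigl(T^{3/2}X^{1/4}q^{1/2}+k^{1/4}T^{-3/4}X^{7/4}q^{11/4}\bigr).
\end{align*}
Since $q\ll\ell^2k^{1/2}$ and $X\le T^{3/2+\varepsilon}/k$, this is
\[
\ll T^{15/8+\varepsilon}c_0^{-1/2}
\bigl(\ell^{-1}k^{-1/2}+\ell^{7/2}k^{-5/8}\bigr).
\]
The sum over $c_0$ converges.
The sums over $X$ and over squarefull $k\le T^2$ each cost $O(\log T)$.
Summing over $\ell\le Z$ proves the proposition.
\end{proof}

\section{Derivation of the main term}

\subsection{Large square divisors}

The next lemma uses the lattice argument of the squarefree sieve for binary
forms \cite{greaves}.

\begin{lemma}\label{lem:tail}
We have $I_{\mathrm{tail}}\ll T^{2+\varepsilon}Z^{-1}+T^{7/4+\varepsilon}$.
\end{lemma}

\begin{proof}
The inner sum over $\ell$ is $O(T^\varepsilon)$.
If $f(\x)$ is a square, then $\mathcal A(f(\x))\ll T^{3/4}$.
By Lemma~\ref{lem:squares}, these $\x$ contribute $O(T^{7/4+\varepsilon})$.
For all other $\x$, \eqref{eq:grh} and partial summation give
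$\mathcal A(f(\x))\ll T^\varepsilon$.
It remains to count the $\x\ll T$ with $f(\x)\ne0$ and $\ell^2\mid f(\x)$
for some good $\ell>Z$.

Write $\x=u\x_0$ with $\x_0$ primitive.
There are $O(T^2/Z)$ vectors with $u>Z$.
If $u\le Z$, then $\ell_0=\ell/(\ell,u)$ satisfies $\ell_0^2\mid f(\x_0)$
and $Z/u<\ell_0\ll(T/u)^{3/2}$.
By Hensel's lemma, $\x_0$ lies in one of at most $3^{\omega(\ell_0)}$
lattices of index $\ell_0^2$.
A lattice of determinant $\delta$ has $O(1+B^2/\delta)$ primitive vectors
of norm at most $B$.
The number of these $\x$ is therefore
\[
\ll T^\varepsilon\sum_{u\le Z}\ \sum_{Z/u<\ell_0\ll(T/u)^{3/2}}
\left(1+\frac{T^2}{u^2\ell_0^2}\right)
\ll T^{3/2+\varepsilon}+T^{2+\varepsilon}Z^{-1}.
\qedhere
\]
\end{proof}

\subsection{The zero frequency and the residue}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We have $a_n(0)=0$ for $n>1$.
By \eqref{eq:split}, only $n=1$ contributes to $I_0$, and $\mathcal F_1(0)$
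is the mean of $\psi$.
By the Chinese remainder theorem this mean is a product of three factors.
The factor at $q_0$ is the mean of
$J(\x)\mathbf 1_{\kappa(f(\x))=\kappa}\chi_{f(\x)}(c_0)$.
The factor at $\ell$ is $\nu(\ell^2)$.
The factor at $k$ is $\prod_{p\mid k}(1-\nu(p))$ if $k$ is a square, and is
zero otherwise, because $\leg{f(\x)}p$ has mean zero.

By \eqref{eq:nu} and \eqref{eq:omega}, extending the sum to all good $\ell$
costs $O(T^{2+\varepsilon}/Z)$.
Now insert the integral that defines $W$.
The sums over $\kappa$ and $c_0$ give $\prod_{p\mid q_0}\sigma_p(s)$.
The sums over coprime $\ell$ and $k$ give
\[
\prod_{p\nmid q_0}\Bigl(1-\nu(p^2)+(1-\nu(p))\sum_{j\ge1}p^{-j(1+2s)}\Bigr)
=\prod_{p\nmid q_0}\sigma_p(s)
\]
by \eqref{eq:sigma}. Thus
\[
I_0=\frac{T^2}{2\pi i}\int_{(1)}\frac2s\,G(s)\widetilde V(s)
\zeta(1+2s)\mathcal Q(s)T^{3s/2}\,\mathrm ds+O(T^{2+\varepsilon}Z^{-1}).
\]
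In $-1/4\le\Re s\le1$, the functions $\widetilde V$ and $\mathcal Q$ are
bounded and $G$ decays exponentially.
The only pole of the integrand in this strip is at $s=0$.
Moving to $\Re s=-1/4$ gives $T^2$ times the residue \eqref{eq:constants},
with error $O(T^{13/8})$.
Together with Lemma~\ref{lem:tail}, this proves the proposition.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:decomposition} gives
$I=I_0+I_{\mathrm{tail}}+I_{\mathrm{nz}}$.
By Propositions~\ref{prop:nonzero} and \ref{prop:main},
\[
I=T^2(C_1\log T+C_0)+O\bigl(T^{2+\varepsilon}Z^{-1}
+T^{15/8+\varepsilon}Z^{9/2}\bigr).
\]
With $Z=T^{1/44}$, both error terms equal $T^{2-1/44+\varepsilon}$.

Suppose that no square of a prime divides all values of $f$.
Then each $\sigma_p(0)$ is a nonempty sum of positive terms.
The product $\mathcal Q(0)$ converges absolutely, so it is positive.
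Hence $C_1=\frac32\mathcal Q(0)\int V>0$ whenever $V\ge0$ is nonzero.
\end{proof}

\section{AI statement}

This paper, including its proofs, was produced by Claude, an AI system.
It has not been checked by a human referee or by a proof assistant.

\begin{thebibliography}{99}

\bibitem{bf}
O.~Balkanova and D.~Frolenkov,
\emph{Convolution formula for the sums of generalized Dirichlet
$L$-functions}, Rev. Mat. Iberoam. \textbf{35} (2019), 1973--1995.

\bibitem{bcdt}
C.~Breuil, B.~Conrad, F.~Diamond and R.~Taylor,
\emph{On the modularity of elliptic curves over $\mathbb Q$: wild $3$-adic
exercises}, J. Amer. Math. Soc. \textbf{14} (2001), 843--939.

\bibitem{greaves}
G.~Greaves, \emph{Power-free values of binary forms},
Quart. J. Math. Oxford \textbf{43} (1992), 45--65.

\bibitem{hb-sieve}
D.~R.~Heath-Brown, \emph{A mean value estimate for real character sums},
Acta Arith. \textbf{72} (1995), 235--275.

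\bibitem{hb-cubic}
D.~R.~Heath-Brown, \emph{The circle method and diagonal cubic forms},
Philos. Trans. Roy. Soc. London Ser. A \textbf{356} (1998), 673--699.

\bibitem{hooley}
C.~Hooley, \emph{On Waring's problem}, Acta Math. \textbf{157} (1986), 49--97.

\bibitem{ik}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory},
Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{ji}
X.~Ji, \emph{Proof of the Quasi Riemann Hypothesis using $\mathbb Q(i)$},
arXiv:2611.16665.

\bibitem{jutila}
M.~Jutila, \emph{On the mean value of $L(\frac12,\chi)$ for real
characters}, Analysis \textbf{1} (1981), 149--161.

\bibitem{munshi}
R.~Munshi, \emph{On mean values and non-vanishing of derivatives of
$L$-functions in a nonlinear family}, Compos. Math. \textbf{147} (2011),
19--34.

\bibitem{qrh}
OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane
$\Re s>7/8$}, preprint, 30 September 2026.

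\bibitem{qrh-alt}
OpenAI, \emph{The Quasi-Riemann Hypothesis (alternate $11/12$ proof)},
preprint, 5 October 2026.

\bibitem{sono}
K.~Sono, \emph{Criteria for the quasi-Riemann hypothesis for automorphic
$L$-functions}, arXiv:2612.41354.

\bibitem{sound}
K.~Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions
at $s=\frac12$}, Ann. of Math. \textbf{152} (2000), 447--488.

\bibitem{young}
M.~P.~Young, \emph{Low-lying zeros of families of elliptic curves},
J. Amer. Math. Soc. \textbf{19} (2006), 205--250.

\end{thebibliography}

\end{document}
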